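# Rectangular Ramsey theorems without fusion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal proved that if definable quotient forcings are proper and preserve the basis of the meager ideal, then so does their countable support product, and the corresponding ideals have the rectangular Ramsey property. We give a short proof that uses no games, strategies or compactness. The coordinates are eliminated one at a time, and each side of the required block is chosen once. The method also gives Zapletal's two companion theorems.

## 1. The theorem and its history

We work on $2^\omega$. For a $\sigma$-ideal $I$, let $P_I$ be the poset of Borel sets not in $I$, ordered by inclusion. Call $I$ *definable* if the set of Borel codes for its members is projective.

Given $\vec I=\langle I_\alpha:\alpha\in\Lambda\rangle$, a *block* is a set $p=\prod_\alpha p(\alpha)$ with $p(\alpha)\in P_{I_\alpha}$ for all $\alpha$, and $p(\alpha)=2^\omega$ for all but countably many $\alpha$. Ordered by inclusion, the blocks form the countable support product $P_{\vec I}$. For countable $\Lambda$, the statement $\mathrm{MRR}(\vec I)$ says that the Borel sets containing no block form a $\sigma$-ideal. For arbitrary $\Lambda$, it says that this holds for every countable subsequence.

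For a poset $P$:

- $\Phi(P)$ says that $P$ is proper and every Borel meager set of the extension is covered by one coded in the ground model.
- $\Psi(P)$ is the same statement with "null" in place of "meager".
- $\Theta(P)$ says that $P$ is proper and the ground model reals are nonmeager in the extension.

Note that $\Phi$ implies $\Theta$, since a meager set coded in $V$ misses a real of $V$.

**Theorem A.** *Assume there are infinitely many Woodin cardinals. Let $\vec I$ be a sequence, of any length, of definable $\sigma$-ideals such that $\Phi(P_{I_\alpha})$ holds for all $\alpha$. Then $\Phi(P_{\vec I})$ and $\mathrm{MRR}(\vec I)$ hold.*

This is the main theorem of Zapletal [Z1, Theorem 1.5]. There the hypotheses are made precise as projectiveness of the set of codes for analytic members of each ideal, together with $\omega+\omega$ Woodin cardinals. Those hypotheses imply ours.

**Earlier proofs.** The proof in [Z1] characterizes $\Phi(P_I)$ by a determined game with real moves. To do so, it introduces a second determined game, passes to positional strategies, constructs special compact conditions, and plays the two games against each other. It then interleaves infinitely many winning strategies to win a third game on the product. The theory is developed further in [Z2, §5.2]. All the proofs I know use determined games of this kind.

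**What is new.** The contribution of this paper is the proof. Its main steps are:

1. Every factor is strongly proper in Shelah's sense [Sh1] (Lemma 2).
2. Therefore one coordinate can be eliminated from a sequence of dense sets (Lemma 3).
3. A single recursion eliminates all the coordinates (Proposition 4).

The statement of Lemma 2 is also Zapletal's [Z1, Corollary 6.3]. He obtains it from a further game with real moves and does not use it for Theorem A. We prove it by Baire category, and no result of [Z1] is used. Determinacy of games with real moves is not needed, and products of uncountable length require no extra work.

**Other credits.** Lemma 1 is known [FS, Theorem 2.4]; we include a proof. Our use of a generic enumeration in Lemma 2 is in the spirit of Shelah's "preserving a little implies preserving much" [Sh2, §7]; see also [KS]. Strong properness is combined with the property in Lemma 1, as in our Lemma 3, in the work of Cancino-Manríquez and Zapletal on Cohen properness [CZ]. The $\sigma$-algebra argument in §5 goes back to Marczewski.

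### Background

Large cardinals enter only through two standard consequences of the existence of infinitely many Woodin cardinals.

- **(U)** Every projective relation can be uniformized by a function with projective graph. This is Moschovakis's theorem [K, §39] together with projective determinacy [MS].
- **(B)** If $S$ is a discrete space of size at most $2^{\aleph_0}$, $h:S^\omega\to\omega^\omega$ is continuous, and $A\subseteq\omega^\omega$ is projective, then $h^{-1}A$ has the Baire property. That is, projective sets are $2^{\aleph_0}$-universally Baire [MS, FMW, St].

A *model* is a countable $M\prec H_\theta$ containing the ideal, or sequence of ideals, under discussion. Here $\theta$ is a fixed large regular cardinal.

For countable $A\subseteq P_I$ and $q\in P_I$, it is immediate from the definitions that

$$A\text{ is predense below }q\iff q\setminus\textstyle\bigcup A\in I.\tag{1}$$

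So if each of countably many countable sets is predense below $q$, then removing a set in $I$ from $q$ gives a condition covered by each of them.

## 2. The dense-set form of $\Phi$

**Lemma 1.** *Let $V[G]$ be an extension by a poset satisfying $\Phi$, and let $T$ be a countable poset in $V$. For every sequence $\langle D_i:i<\omega\rangle\in V[G]$ of dense open subsets of $T$, there is a sequence $\langle E_i:i<\omega\rangle\in V$ of dense open sets with $E_i\subseteq D_i$.*

*Proof.* First consider a single dense open $D\subseteq2^{<\omega}$. In $V[G]$, choose $z\in2^\omega$ and a partition of $\omega$ into consecutive finite intervals $J_k$ such that every string containing some $z{\restriction}J_k$ lies in $D$. To obtain $z{\restriction}J_k$, treat the finitely many strings of length $\min J_k$ in turn. The set

$$Z=\{y\in2^\omega:\forall k\ \ y{\restriction}J_k\ne z{\restriction}J_k\}$$

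is nonempty, closed and nowhere dense. By $\Phi$ and the Baire category theorem in $Z$, there are a closed nowhere dense set $C$ coded in $V$ and a string $s$ with $\emptyset\ne Z\cap[s]\subseteq C$. We may assume that $|s|=\min J_k$ for some $k$. Then

$$E=\{u^\frown v:|u|=|s|,\ [s^\frown v]\cap C=\emptyset\}$$

is dense and belongs to $V$. If $u^\frown v\in E$, then $s^\frown v$ has no extension in $Z$, so it contains some $z{\restriction}J_l$. Since $s$ does have an extension in $Z$, we have $l\ge k$. Hence $u^\frown v\in D$. Thus $E\subseteq D$.

In general, let $T^*$ consist of disjoint copies $\{i\}\times T$, $i<\omega$, and a top element. List $T^*$ as $t_0,t_1,\dots$, with each element repeated infinitely often. Define $\pi:2^{<\omega}\to T^*$ by letting $\pi(\emptyset)$ be the top, $\pi(s^\frown1)=t_{|s|}$ if $t_{|s|}\le\pi(s)$, and $\pi(s^\frown j)=\pi(s)$ in all other cases.

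This map sends the extensions of $s$ onto the extensions of $\pi(s)$. So $\pi^{-1}\{(i,t):t\in D_i\}$ is dense open, and it contains a dense set $E\in V$. The image $\pi[E]$ is dense in $T^*$. Let $E_i$ be the downward closure of $\{t:(i,t)\in\pi[E]\}$. ∎

## 3. One coordinate

The next lemma is the only place where definability and large cardinals are used.

**Lemma 2.** *Let $I$ be definable and assume $\Theta(P_I)$. Let $M$ be a model, $Q=P_I\cap M$ and $p\in Q$. For any dense sets $D_i\subseteq Q$, $i<\omega$, not necessarily in $M$,*

$$p\cap\bigcap_i\bigcup D_i\notin I.$$

*Proof.* Give $P=P_I$ the discrete topology. Given $e\in P^\omega$, a set $d\subseteq\omega\times\omega$ codes the sequence of sets $\{e(k):(i,k)\in d\}$, $i<\omega$. Call $d$ a *counterexample for $e$* if these sets are all dense in the poset $\operatorname{ran}(e)$ and

$$e(0)\cap\bigcap_i\ \bigcup\{e(k):(i,k)\in d\}\in I.$$

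This is a projective relation between $d$ and a sequence of Borel codes for the sets $e(k)$. Fix a code for each condition, so that the sequence of codes depends continuously on $e$. By (U) and (B), there is a Baire measurable map $F:P^\omega\to\mathcal P(\omega\times\omega)$ such that $F(e)$ is a counterexample for $e$ if one exists, and $F(e)=\omega\times\omega$ otherwise. Let $C_i(e)$, $i<\omega$, be the sets coded by $F(e)$. In both cases they are dense in $\operatorname{ran}(e)$.

Being Baire measurable, $F$ has a continuous restriction to some $X=\bigcap_iO_i$, where each $O_i\subseteq P^\omega$ is dense open. By elementarity, we may take $F$ and $\langle O_i\rangle$ in $M$.

Say that $s\in P^{<\omega}$ *puts $b$ into $C_i$* if $[s]\subseteq O_i$ and $b\in C_i(e)$ for every $e\in X\cap[s]$. This relation is always computed in $V$. For all $s$ and $i$, the set

$$W_{s,i}=\{b\in P:\text{some extension of $s$ puts $b$ into }C_i\}$$

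is dense in $P$. Indeed, given $a\in P$, take $e\in X$ extending $s^\frown a$. Take $k$ with $(i,k)\in F(e)$ and $e(k)\subseteq a$. By continuity, a long enough initial segment of $e$ puts $e(k)$ into $C_i$.

Let $G$ be a generic filter containing an $M$-master condition below $p$. In $V[G]$, consider the open sets

$$U_i=\{e\in Q^\omega:\text{some initial segment of $e$ puts some $b\in G$ into }C_i\}.$$

Each $U_i$ is dense. For if $s\in Q^{<\omega}$, then $W_{s,i}\in M$, so there is $b\in G\cap W_{s,i}\cap M$. By elementarity, some extension of $s$ in $Q^{<\omega}$ puts $b$ into $C_i$.

The surjections $e:\omega\to Q$ that lie in every $U_i$ therefore form a comeager set. The open subspace $\{e\in Q^\omega:e(0)=p\}$ is a copy of $\omega^\omega$. So, by $\Theta$, there is such a surjection $e\in V$ with $e(0)=p$.

Now $e\in X$, and $G$ meets every $C_i(e)$. Some condition below $p$ forces this, so (1) gives $p\cap\bigcap_i\bigcup C_i(e)\notin I$. Thus $F(e)$ is not a counterexample for $e$, and hence $e$ has no counterexample at all. Since $e$ is onto $Q$, this proves the lemma. ∎

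**Lemma 3.** *Let $I,M,Q,p$ be as in Lemma 2, and assume $\Phi(P_I)$. Let $T$ be a countable poset and let $D_i\subseteq Q\times T$, $i<\omega$, be dense open. Then there are a condition $q\subseteq p$ and dense open sets $E_i\subseteq T$ such that*

$$q\subseteq\bigcup\{b:(b,t)\in D_i\}\qquad\text{for all $i$ and all }t\in E_i.$$

*Proof.* The countably many sets $\{b\in Q:\exists t'\le t\ (b,t')\in D_i\}$, for $i<\omega$ and $t\in T$, are dense in $Q$. By Lemma 2 and (1), some condition below $p$ forces that $\dot G$ meets all of them. It therefore forces that each set

$$\{t\in T:\exists b\in\dot G\ (b,t)\in D_i\}$$

is dense open. By Lemma 1, there are dense open sets $E_i$ in $V$ and a stronger condition $q$ forcing that, for every $i$, the $i$-th displayed set contains $E_i$. This means that $\{b:(b,t)\in D_i\}$ is predense below $q$ whenever $t\in E_i$. Shrink $q$ using (1). ∎

## 4. All coordinates

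Assume the hypotheses of Theorem A, and write $P=P_{\vec I}$. We may assume that $\Lambda$ is infinite. Otherwise, add $\omega$ copies of a principal ideal $\{A:x_0\notin A\}$. Its forcing is trivial, and the addition changes neither conclusion.

**Proposition 4.** *Let $M$ be a model, $p\in P\cap M$, and $R$ a countable poset. Let $D_i\subseteq(P\cap M)\times R$, $i<\omega$, be dense open. Then there are a block $q\subseteq p$ and dense sets $E_i\subseteq R$ such that*

$$q\subseteq\bigcup\{b:(b,r)\in D_i\}\qquad\text{for all $i$ and all }r\in E_i.$$

*Proof.* The support of every block in $M$ is contained in $\Lambda\cap M$. Relabel the coordinates in $\Lambda\cap M$ as $0,1,2,\dots$. On all other coordinates, the side of $q$ will be $2^\omega$. Put $Q_n=P_{I_n}\cap M$ and

$$T_n=\{(b(n),b(n+1),\dots;r):b\in P\cap M,\ r\in R\},$$

ordered coordinatewise. Then $T_0=(P\cap M)\times R$. Also $T_n=Q_n\times T_{n+1}$, because replacing one side of a block in $M$ by a condition in $M$ gives a block in $M$.

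Enumerate $\omega\times R$ as $\langle(i_n,r_n):n<\omega\rangle$. Start with $D_i^0=D_i$ and $t_{-1}=p$. At stage $n$ we have dense open sets $D_i^n\subseteq T_n$, and we do two things.

**(a)** Choose $t_n\in D^n_{i_n}$ below $(t_{n-1}(n),t_{n-1}(n+1),\dots;r_n)$.

**(b)** By Lemma 3, choose $q(n)\subseteq t_n(n)$ in $P_{I_n}$ and dense open sets $D_i^{n+1}\subseteq T_{n+1}$ such that

$$q(n)\subseteq\bigcup\{a\in Q_n:(a,t)\in D_i^n\}\qquad\text{for all $i$ and all }t\in D_i^{n+1}.$$

This defines $q$. For $m\ge n\ge0$ we have

$$q(m)\subseteq t_m(m)\subseteq t_n(m)\subseteq p(m).$$

Let $E_i$ consist of the $R$-coordinates of those $t_n$ with $i_n=i$. By (a), it is dense.

Let $r\in E_i$ be the $R$-coordinate of $t_n\in D_i^n$, and let $x\in q$. Then $x(m)\in t_n(m)$ for all $m\ge n$. Apply (b) at stages $n-1,n-2,\dots,0$, in that order. This gives sets $a_m\ni x(m)$ with

$$(a_{n-1},t_n)\in D_i^{n-1},\quad(a_{n-2},a_{n-1},t_n)\in D_i^{n-2},\quad\dots,\quad(a_0,\dots,a_{n-1},t_n)\in D_i^0.$$

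The last tuple is a pair $(b,r)\in D_i$ with $x\in b$. ∎

## 5. Proof of Theorem A

Taking $R$ to be a single point gives:

**(∗)** *If $M$ is a model and $p\in P\cap M$, then there is a block $q\subseteq p$ such that $q\subseteq\bigcup(D\cap M)$ for every dense open $D\subseteq P$ in $M$.*

**The Ramsey property.** Call $A\subseteq(2^\omega)^\Lambda$ *regular* if every block has a subblock that is contained in $A$ or disjoint from $A$.

Suppose that the sets $A_i$, $i<\omega$, are regular, and that none of them contains a subblock of $p$. Then the open sets

$$D_i=\{b\in P:b\cap p\cap A_i=\emptyset\}$$

are dense. Indeed, if $b\cap p$ is a block, apply the regularity of $A_i$ to it. If not, then $b(\alpha)\cap p(\alpha)\in I_\alpha$ for some $\alpha$, and we remove this set from $b(\alpha)$. By (∗), applied to a model containing $p$ and every $D_i$, some subblock of $p$ is disjoint from $\bigcup_iA_i$.

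It follows that the regular sets are closed under countable unions. They are closed under complements, and they include the cylinders $\{x:x(\alpha)\in B\}$ with $B$ Borel. Hence every set in the product $\sigma$-algebra is regular. The preceding paragraph now gives:

**(∗∗)** *If a block is covered by countably many sets from the product $\sigma$-algebra, then one of these sets contains a subblock of it.*

For countable $\Lambda$, this is $\mathrm{MRR}(\vec I)$. For general $\Lambda$, apply the result to each countable subsequence.

**Properness.** By (∗∗), a countable set of blocks that covers $q$ is predense below $q$. So the block in (∗) is an $M$-master condition.

**Meager sets.** Let $p\in P$, and let $\dot O_i$, $i<\omega$, be names for dense open subsets of $2^{<\omega}$. Take a model $M$ containing $p$ and these names. Apply Proposition 4 with $R=2^{<\omega}$ and

$$D_i=\{(b,s)\in(P\cap M)\times2^{<\omega}:b\Vdash s\in\dot O_i\}.$$

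These sets are dense open by elementarity. For $s\in E_i$, the resulting block $q$ is covered by countably many blocks forcing $s\in\dot O_i$. Hence $q\Vdash E_i\subseteq\dot O_i$ for every $i$. Thus $q$ forces that the meager set coded by $\langle\dot O_i\rangle$ is contained in the one coded by $\langle E_i\rangle\in V$.

This proves Theorem A. ∎

## 6. The companion theorems

The other two theorems of [Z1], numbered 1.7 and 1.9 there, follow from the same construction. We keep the large cardinal assumption.

**Theorem B.** *If each $I_\alpha$ is definable and satisfies $\Psi(P_{I_\alpha})$, then $\Psi(P_{\vec I})$ and $\mathrm{MRR}(\vec I)$ hold.*

*Proof.* We use two classical facts [BJ, §2.3]. First, $\Psi$ implies $\Phi$. Second, for a proper poset, $\Psi$ is equivalent to the Sacks property: for each $f\in\omega^\omega$ in the extension there is $S\in V$ with $f(k)\in S(k)$ and $|S(k)|\le k+1$ for all $k$. Replacing $k+1$ by $(k+1)^k$ gives an equivalent property. By Theorem A, only the Sacks property of $P_{\vec I}$ remains to be proved.

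The Sacks property of a factor, together with (1), gives the following:

**(S)** *Given Borel maps $g_k:B\to\omega$, $k<\omega$, on a condition $B$ of that factor, there is a stronger condition on which each $g_k$ takes at most $k+1$ values.*

To see this, note that the positive fibers of $g_k$ form a maximal antichain below $B$, and so define a name for an integer.

Let $p$ be a block, let $\dot f$ name an element of $\omega^\omega$, and take a model $M$ containing both. Run the recursion of Proposition 4 with $R$ a point, $i_n=n$, and $D_k$ the set of blocks in $M$ that decide $\dot f(k)$.

Enumerate each $Q_n$. For $y\in q(n)$ and $t\in D_i^{n+1}$, let $\varphi_n(y)(i,t)$ be the first $a\in Q_n$ with $y\in a$ and $(a,t)\in D_i^n$. This is a Borel function of $y$. Making these choices in the last paragraph of that proof, starting from $t_k$, assigns to each $x\in q$ a block $b_k(x)\in D_k$ containing $x$.

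By (S), shrink each $q(n)$ so that each of the countably many maps $y\mapsto\varphi_n(y)(i,t)$ has finite range. Fix $k$. By downward induction on $n<k$, the computation of $b_k(x)$ evaluates $\varphi_n(x(n))$ only on a finite set $S_{n,k}$ of arguments that does not depend on $x$.

By (S) again, shrink each $q(n)$ so that $y\mapsto\varphi_n(y){\restriction}S_{n,k}$ takes at most $k+1$ values, for every $k>n$. Now $b_k$ takes at most $(k+1)^k$ values on $q$. These blocks cover $q$, so they are predense below $q$, and each of them decides $\dot f(k)$. ∎

**Theorem C.** *If $I$ and $J$ are definable and $\Theta(P_I)$ and $\Phi(P_J)$ hold, then $\Theta(P_I\times P_J)$ and $\mathrm{MRR}(I,J)$ hold.*

*Proof.* Let $P=P_J\times P_I$, let $M$ be a model, and let $p_J\times p_I\in P\cap M$. Let $D_i\subseteq(P\cap M)\times2^{<\omega}$ be dense open. Lemma 3 for $J$ gives $q_J\subseteq p_J$ and dense open sets $E_i\subseteq(P_I\cap M)\times2^{<\omega}$.

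By meeting countably many dense subsets of $2^{<\omega}$, choose $c\in2^\omega$ so that each set $\{a:\exists s\subset c\ (a,s)\in E_i\}$ is dense in $P_I\cap M$. Lemma 2 gives a condition $q_I\subseteq p_I$ covered by each of these sets. Thus

$$q_J\times q_I\subseteq\bigcup\{b:\exists s\subset c\ (b,s)\in D_i\}\qquad\text{for every }i.$$

When the $D_i$ do not depend on $s$, this yields (∗). Then MRR and properness follow as in §5. Next let the $\dot O_i\in M$ name dense open subsets of $2^{<\omega}$, and take $D_i=\{(b,s):b\Vdash s\in\dot O_i\}$. The block $q_J\times q_I$ then forces that the ground model real $c$ has an initial segment in every $\dot O_i$. This gives $\Theta(P)$. ∎

**Remark on wider notions of definability.** We used only (U), (B), and the closure of the projective sets under Boolean operations, continuous preimages and real quantifiers. If $\lambda$ is a limit of Woodin cardinals, then the ${<}\lambda$-universally Baire sets have all these properties [St]. So Theorems A–C hold, with the same proofs, for ideals whose sets of Borel codes are ${<}\lambda$-universally Baire. If there is a measurable cardinal above $\lambda$, this includes every ideal whose set of codes is in $L(\mathbb R)$.
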